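\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\def\VA{{\rm VA}} \def\KVA{{\rm KVA}} \def\PVA{{\rm PVA}}
\def\Prod{{\rm Prod}} \def\Sal{{\rm Sal}} \def\sph{{\rm sph}}
\def\cd{{\rm cd}} \def\vcd{{\rm vcd}} \def\Z{\mathbb Z}
\def\XX{\mathcal X} \def\YY{\mathcal Y} \def\E{\mathbb E}

\title{Virtual Artin groups by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellingeri, Paris and Thiel described the virtual Artin group $\VA[\Gamma]$ through the kernels $\KVA[\Gamma]$ and $\PVA[\Gamma]$ of its two projections onto the Coxeter group $W[\Gamma]$. Both kernels have presentations indexed by the root system, and the first is an Artin group. We obtain the two presentations at once, for every Coxeter graph, from a count modulo $2$ in the Cayley graph of $W[\Gamma]$. We then give short proofs of the consequences: the center is trivial and, in spherical type and in affine type, the word problem is solvable and the Salvetti complex of $\KVA[\Gamma]$ is aspherical. In affine type we also replace their upper bounds on cohomological dimensions by exact values.
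\end{abstract}

\maketitle


\section{Introduction}\label{sec1}

A virtual braid, in the sense of Kauffman \cite{Kau}, has two kinds of crossings. The classical crossings generate a braid group. The virtual ones generate a symmetric group, which moves the classical crossings around as it moves the roots $e_j-e_i$. Bellingeri--Paris--Thiel \cite{BPT} turned this picture into a definition valid for all Coxeter graphs and determined the structure of the resulting groups. We give a simpler proof of their structure theorem and of the results they draw from it.

Fix a Coxeter graph $\Gamma$ with countable vertex set $S$ and Coxeter matrix $(m_{s,t})$. Write $\Prod_R(b,a,m)$ for the alternating word $\cdots aba$ with $m$ letters. Call an ordered pair $(s,t)$ \emph{admissible} if $s\neq t$ and $m_{s,t}\neq\infty$. The \emph{Artin group} $A[\Gamma]$ is generated by $S$, with the braid relation $\Prod_R(t,s,m_{s,t})=\Prod_R(s,t,m_{s,t})$ for each admissible pair. Making the generators involutions gives the \emph{Coxeter group} $W=W[\Gamma]$. To an admissible pair $(s,t)$ we attach
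\[
v_{s,t}=\Prod_R(s,t,m_{s,t}-1)\in W\,,\qquad
s^*=\begin{cases} s&\text{if }m_{s,t}\text{ is even,}\\ t&\text{if }m_{s,t}\text{ is odd.}\end{cases}
\]

\begin{defin}[Bellingeri--Paris--Thiel \cite{BPT}]
The \emph{virtual Artin group} $\VA[\Gamma]$ is obtained from $W$ by adjoining generators $\sigma_s$, $s\in S$, and two relations for each admissible pair $(s,t)$:
\begin{itemize}
\item[(v1)] $\Prod_R(\sigma_t,\sigma_s,m_{s,t})=\Prod_R(\sigma_s,\sigma_t,m_{s,t})$,
\item[(v3)] $v_{s,t}\,\sigma_s\,v_{s,t}^{-1}=\sigma_{s^*}$.
\end{itemize}
\end{defin}

The labels are those of \cite{BPT}, where the generators of $W$ are called $\tau_s$ and its relations are called (v2). Sending $\sigma_s$ to $1$, or to $s$, extends the identity of $W$ to homomorphisms $\pi_K$ and $\pi_P$ from $\VA[\Gamma]$ to $W$. Thus $W$ is a subgroup of $\VA[\Gamma]$, and it is a complement to each of the kernels $\KVA[\Gamma]=\ker\pi_K$ and $\PVA[\Gamma]=\ker\pi_P$.

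The main theorem of \cite{BPT}, on which the rest of that paper is built, says that $\KVA[\Gamma]$ is the Artin group of a Coxeter graph $\hat\Gamma$ whose vertices are the roots of $W$. It comes with a parallel presentation of $\PVA[\Gamma]$. For virtual braid groups these presentations go back to Rabenda \cite{Rab}, Bardakov--Bellingeri \cite{BB} and Bardakov \cite{Bar}. The proof in \cite{BPT} is an induction on length, based on results of Deodhar \cite{Deo}, followed by a separate check of the relations for each kernel. We know of no other proof in general. The later papers \cite{Gav,GGP,GM} quote the theorem from \cite{BPT}.

In Section \ref{sec2} we replace the induction by a parity count along one closed path (see Lemma \ref{lem2_1}). Neither lengths nor positive roots appear. The two presentations then come from a single argument (see Theorem \ref{thm2_2}). Counting crossings modulo $2$ is an old device: it underlies the exchange condition in Bourbaki \cite[Chapitre IV, \S1]{Bou} and the walls of Haglund--Paulin \cite{HP}. The point here is to color the edges, not by reflections, but by the elements that we wish to prove equal.

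The remaining sections recover the applications, in the same generality as in \cite{BPT}. In Section \ref{sec3} we show that the center is trivial (see Theorem \ref{thm3_1}). We use the same amalgamated product as \cite{BPT}, but we need neither the centers of Coxeter groups nor longest elements. In Section \ref{sec4} we describe the free of infinity subsets of $\hat\Gamma$ in spherical type and in affine type (see Theorem \ref{thm4_1}). The comparison of bilinear forms is taken from \cite{BPT}, and compactness of a sphere replaces the study of indecomposable matrices. In Section \ref{sec5} we solve the word problem in these two types (see Theorem \ref{thm5_1}). This requires computing the labels of $\hat\Gamma$, which is done in \cite{BPT} with a conjugacy algorithm of Krammer \cite{Kra} and a theorem of Baumeister--Dyer--Stump--Wegener \cite{BDSW}. We avoid both, because only finitely many orbits of pairs of roots matter.

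In Section \ref{sec6} one argument gives the cohomological dimension of $\KVA[\Gamma]$ and the virtual cohomological dimension of $\VA[\Gamma]$ in both types. They are equal to the spherical dimension $n$ of $A[\Gamma]$ (see Theorem \ref{thm6_3}). In affine type \cite{BPT} gives the upper bounds $n+1$ and $2n+1$. Gavazzi--Martin \cite{GM} compute the virtual cohomological dimension for locally reducible graphs and mention the affine case as open.

Like \cite{BPT}, Sections \ref{sec5} and \ref{sec6} rely on the known solutions of the word problem and of the $K(\pi,1)$ conjecture for ordinary Artin groups of spherical type and of affine type. We do not simplify those results. A proof of the $K(\pi,1)$ conjecture for all finitely generated Artin groups has been announced by OpenAI \cite{OAI}; it is not used here.


\section{Presentations of $\KVA[\Gamma]$ and $\PVA[\Gamma]$}\label{sec2}

Let $V$ be the real vector space with basis $\{\alpha_s\mid s\in S\}$. Its \emph{canonical form} is given by $\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{s,t})$, where $\pi/\infty=0$. The group $W$ acts faithfully on $V$ by $s(x)=x-\langle x,\alpha_s\rangle\alpha_s$ and preserves this form (see Bourbaki \cite[Chapitre V, \S4]{Bou}). The \emph{root system} is $\Phi=\{w(\alpha_s)\mid w\in W,\ s\in S\}$. For $\beta=w(\alpha_s)$, the element $r_\beta=wsw^{-1}$ acts by $x\mapsto x-\langle x,\beta\rangle\beta$, so it depends only on $\beta$. Every admissible pair satisfies
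\begin{equation}\label{eq2_1}
v_{s,t}\,s=s^*\,v_{s,t}\quad\text{and}\quad v_{s,t}(\alpha_s)=\alpha_{s^*}\,.
\end{equation}
The first equality is the braid relation. The second is plane geometry: the sequence $\alpha_s,\,s(\alpha_t),\,st(\alpha_s),\dots$ turns by $\pi/m_{s,t}$ at each step, so its $m_{s,t}$-th term is $\alpha_t$, and likewise with $s$ and $t$ exchanged.

The next lemma says that the equalities $v_{s,t}(\alpha_s)=\alpha_{s^*}$ are defining relations for the $W$-set $\Phi$. It is an abstract form of \cite[Lemma 2.2]{BPT}.

\begin{lem}\label{lem2_1}
Let $W$ act on a set $E$, and let $(e_s)_{s\in S}$ be elements of $E$ with $v_{s,t}\,e_s=e_{s^*}$ for all admissible pairs. Then $w(\alpha_s)\mapsto w\,e_s$ is a well-defined $W$-equivariant map $\Phi\to E$.
\end{lem}

\begin{proof}
Set $f_s=(e_s,\alpha_s)\in E\times\Phi$, so that $v_{s,t}f_s=f_{s^*}$. In the Cayley graph of $W$, give the edge $\{w,ws\}$ the \emph{color} $\{wf_s,\,wsf_s\}$. This coloring is $W$-equivariant.

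\smallskip
{\it Claim 1.} A closed path uses each color an even number of times.

\smallskip
{\it Proof of Claim 1.} By the presentation of $W$, any closed path can be made constant by inserting and deleting loops that read $ss$ or $(st)^{m_{s,t}}$. A loop of the first kind uses one edge twice. A loop of the second kind runs around a $2m_{s,t}$-gon, so it suffices to see that opposite edges have the same color. Up to translation and to the exchange of $s$ and $t$, two opposite edges are $\{1,s^*\}$ and $\{v,vs\}$, where $v=v_{s,t}$. Since $vs=s^*v$, we have $\{vf_s,\,vsf_s\}=\{f_{s^*},\,s^*f_{s^*}\}$. This proves Claim 1.

\smallskip
We have to show that $u(\alpha_s)=\alpha_t$ implies $ue_s=e_t$, for $u\in W$ and $s,t\in S$. The hypothesis gives $us=tu$. Take any path $p$ from $1$ to $u$, and form the closed path
\[
1\ \xrightarrow{\ p\ }\ u\ \longrightarrow\ us=tu\ \xrightarrow{\ tp\text{ reversed}\ }\ t\ \longrightarrow\ 1\,.
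\]
Its last edge has the color $c=\{f_t,tf_t\}$. As $t$ fixes $c$, the paths $p$ and $tp$ use $c$ equally often. By Claim 1 the remaining edge $\{u,us\}$ also has color $c$, hence $uf_s\in\{f_t,tf_t\}$. The second coordinate of $uf_s$ is $\alpha_t$ and that of $tf_t$ is $-\alpha_t$. So $uf_s=f_t$.
\end{proof}

Following \cite{BPT}, define a Coxeter graph $\hat\Gamma$ with vertex set $\Phi$. Two distinct roots $\beta,\gamma$ get the label $\hat m_{\beta,\gamma}=m_{s,t}$ if $(\beta,\gamma)=(w(\alpha_s),w(\alpha_t))$ with $w\in W$ and $(s,t)$ admissible. Otherwise they get the label $\infty$. The invariance of the form gives
\begin{equation}\label{eq2_2}
\langle\beta,\gamma\rangle=-2\cos(\pi/\hat m_{\beta,\gamma})\quad\text{whenever }\hat m_{\beta,\gamma}\neq\infty\,.
\end{equation}
Hence the labels are well defined, $\hat m_{\beta,-\beta}=\infty$, and $\hat m_{\alpha_s,\alpha_t}=m_{s,t}$. Clearly $W$ acts on $\hat\Gamma$ by automorphisms.

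If $\beta\neq\gamma$ and $m=\hat m_{\beta,\gamma}\neq\infty$, let $\beta_1,\dots,\beta_m$ be the first $m$ terms of the sequence $\beta,\ r_\beta(\gamma),\ r_\beta r_\gamma(\beta),\ r_\beta r_\gamma r_\beta(\gamma),\dots$, and let $Z(\gamma,\beta)$ be the word $\zeta_{\beta_m}\cdots\zeta_{\beta_2}\zeta_{\beta_1}$.

\begin{thm}[{\cite[Theorems 2.3 and 2.6]{BPT}}]\label{thm2_2}
For any Coxeter graph $\Gamma$, the elements $\delta_\beta=w\sigma_sw^{-1}$ and $\zeta_\beta=w(s\sigma_s)w^{-1}$ of $\VA[\Gamma]$ depend only on the root $\beta=w(\alpha_s)$. Moreover:
\begin{itemize}
\item[(1)] $\KVA[\Gamma]$ is the Artin group $A[\hat\Gamma]$, with standard generators $\delta_\beta$, $\beta\in\Phi$.
\item[(2)] $\PVA[\Gamma]$ is presented by the generators $\zeta_\beta$, $\beta\in\Phi$, and the relations $Z(\gamma,\beta)=Z(\beta,\gamma)$ for $\beta\neq\gamma$ and $\hat m_{\beta,\gamma}\neq\infty$.
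\end{itemize}
\end{thm}

\begin{proof}
Let $U$ be the group defined like $\VA[\Gamma]$ but without (v1). Set $x_s=\sigma_s$ for Part (1) and $x_s=s\sigma_s$ for Part (2). Since $v_{s,t}\,s\,v_{s,t}^{-1}=s^*$, in both cases $U$ is obtained from $W$ by adjoining the generators $x_s$ and the relations $v_{s,t}\,x_s\,v_{s,t}^{-1}=x_{s^*}$. By Lemma \ref{lem2_1}, applied to the action of $W$ on $U$ by conjugation, $x_\beta=wx_sw^{-1}$ depends only on $\beta=w(\alpha_s)$. This gives the first assertion.

Let $F$ be the free group on the $W$-set $\Phi$. The identity of $W$ extends to a homomorphism $F\rtimes W\to U$ by $\beta\mapsto x_\beta$. By \eqref{eq2_1} it also extends to a homomorphism $U\to F\rtimes W$ by $x_s\mapsto\alpha_s$. These maps are inverse to each other on generators. So $U=F\rtimes W$, with $F$ free on the elements $x_\beta$.

It remains to impose (v1). In Part (1) this is the braid relation between $x_{\alpha_s}$ and $x_{\alpha_t}$. In Part (2), let $m=m_{s,t}$ and $(s_1,s_2,s_3,\dots)=(s,t,s,\dots)$. Substituting $\sigma_{s_k}=s_kx_{s_k}$ and moving the letters of $W$ to the left, we get
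\[
\sigma_{s_m}\cdots\sigma_{s_1}=(s_m\cdots s_1)\,x_{\beta_m}\cdots x_{\beta_1}\,,\quad\text{where }\beta_k=s_1\cdots s_{k-1}(\alpha_{s_k})\,.
\]
The factor $s_m\cdots s_1$ does not change when $s$ and $t$ are exchanged. It cancels from (v1), which becomes $Z(\alpha_t,\alpha_s)=Z(\alpha_s,\alpha_t)$, written in the letters $x_\beta$.

In both cases, then, (v1) amounts to a set of relators $R\subset F$, and the set $W\cdot R$ of their translates consists exactly of the relators in the statement. The normal closure of $R$ in $F\rtimes W$ is the normal closure $N$ of $W\cdot R$ in $F$. Thus $\VA[\Gamma]=(F/N)\rtimes W$. The projection onto $W$ kills the $x_s$, so it is $\pi_K$ in Part (1) and $\pi_P$ in Part (2), and its kernel is $F/N$.
\end{proof}

For the applications we need a classical fact. If $X$ is a set of vertices of a Coxeter graph $\Lambda$, then $\Lambda_X$ denotes the full subgraph on $X$.

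\begin{thm}[Van der Lek \cite{Lek}]\label{thm2_3}
The natural maps $A[\Lambda_X]\to A[\Lambda]$ are injective, and $A[\Lambda_X]\cap A[\Lambda_Y]=A[\Lambda_{X\cap Y}]$ for all sets of vertices $X$ and $Y$.
\end{thm}

This passes from finite to infinite graphs, since an equality between two words follows from finitely many relations. Taking $\Lambda=\hat\Gamma$ and $X=\{\alpha_s\mid s\in S\}$, we obtain:

\begin{corl}[{\cite[Corollary 2.4]{BPT}}]\label{corl2_4}
The map $s\mapsto\sigma_s$ embeds $A[\Gamma]$ in $\KVA[\Gamma]$.
\end{corl}

From here on we write $K=\KVA[\Gamma]$, and $K_\XX=A[\hat\Gamma_\XX]\subset K$ for $\XX\subset\Phi$. If $\beta,\gamma\in\XX$ and $\hat m_{\beta,\gamma}=\infty$, then no defining relation involves both $\delta_\beta$ and $\delta_\gamma$, hence
\begin{equation}\label{eq2_3}
K_\XX=K_{\XX\setminus\{\beta\}}*_{K_{\XX\setminus\{\beta,\gamma\}}}K_{\XX\setminus\{\gamma\}}\,.
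\end{equation}


\section{Centers of $\VA[\Gamma]$ and $\KVA[\Gamma]$}\label{sec3}

We recall the normal form theorem for an amalgamated product $G_1*_CG_2$ (see Serre \cite[Chapter I, \S1]{Ser}). The elements outside $C$ are exactly the products $h_1\cdots h_p$, $p\ge1$, whose terms lie alternately in $G_1\setminus C$ and $G_2\setminus C$, and such an element determines the factor in which $h_1$ lies. A standard consequence is that the center lies in $C$ when $C$ is proper in both factors.

\begin{thm}[{\cite[Section 3]{BPT}}]\label{thm3_1}
For any Coxeter graph $\Gamma$, the groups $\VA[\Gamma]$ and $\KVA[\Gamma]$ have trivial centers, and the centralizer of $W$ in $\VA[\Gamma]$ is the center $Z(W)$ of $W$.
\end{thm}

\begin{proof}
Let $h\in K$, $h\neq1$. Take a finite set $\XX$ of least cardinality with $h\in K_\XX$, and pick $\beta\in\XX$. By Theorem \ref{thm2_3}, the subgroup $C=K_{\Phi\setminus\{\beta,-\beta\}}$ contains none of $h$, $\delta_\beta$, $\delta_{-\beta}$. By \eqref{eq2_3} we have $K=K_{\Phi\setminus\{\beta\}}*_CK_{\Phi\setminus\{-\beta\}}$, so $h$ is not central in $K$. Conjugation by $r_\beta$ exchanges the two factors, so $h$ and $r_\beta hr_\beta^{-1}$ begin in different factors. Thus $h$ does not centralize $W$ either.

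Now suppose that $g=hw$ centralizes $W$, with $h\in K$ and $w\in W$. Applying $\pi_K$ gives $w\in Z(W)$. Then $h$ centralizes $W$, so $h=1$ and $g\in Z(W)$. If $g$ is central in $\VA[\Gamma]$, then also $\delta_{w(\beta)}=w\delta_\beta w^{-1}=\delta_\beta$ for all $\beta$. So $w$ fixes every root, and $g=w=1$.
\end{proof}


\section{Spherical type and affine type}\label{sec4}

A finite Coxeter graph is of \emph{spherical type} if its canonical form is positive definite, which is equivalent to the finiteness of its Coxeter group. It is of \emph{affine type} if the form is positive semidefinite and degenerate. We do not require it to be connected. A set $X$ of vertices of a Coxeter graph $\Lambda$ is \emph{spherical} if $\Lambda_X$ is of spherical type, and \emph{free of infinity} if $\Lambda_X$ has no label $\infty$. Spherical sets are free of infinity. Their largest cardinality is the \emph{spherical dimension} $n_\sph(A[\Lambda])$.

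Suppose that $\Gamma$ is of spherical type or of affine type. The quotient $\bar V$ of $V$ by the radical of the form is a Euclidean space, and we write $\bar\beta$ for the image of a root $\beta$. A Gram matrix in a Euclidean space is positive semidefinite, and it is definite exactly when the vectors are linearly independent. Since the $\bar\alpha_s$ span $\bar V$, it follows that $n_\sph(A[\Gamma])=\dim\bar V$.

\begin{thm}[{\cite[Theorem 4.1]{BPT}}]\label{thm4_1}
Suppose that $\Gamma$ is of spherical type or of affine type, and let $\XX\subset\Phi$ be free of infinity. Then $|\XX|$ is bounded by a constant depending only on $\Gamma$. The graph $\hat\Gamma_\XX$ is of spherical type if the family $(\bar\beta)_{\beta\in\XX}$ is linearly independent, and of affine type otherwise. In particular, $n_\sph(A[\hat\Gamma_\XX])\le n_\sph(A[\Gamma])$.
\end{thm}

\begin{proof}
By \eqref{eq2_2}, the matrix of the canonical form of $\hat\Gamma_\XX$ is the Gram matrix of $(\bar\beta)_{\beta\in\XX}$. Its off-diagonal entries are nonpositive, so these vectors lie on the sphere of radius $\sqrt2$ at mutual distances at least $2$. The compactness of the sphere bounds their number. The other assertions are the properties of Gram matrices recalled above.
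\end{proof}


\section{The word problem}\label{sec5}

\begin{thm}[{\cite[Theorem 5.1]{BPT}}]\label{thm5_1}
If $\Gamma$ is of spherical type or of affine type, then the word problem in $\VA[\Gamma]$ is solvable.
\end{thm}

The step that is specific to virtual Artin groups is the computation of $\hat\Gamma$, which we carry out for any fixed finite graph $\Gamma$. The coordinates of the roots and the matrix entries of the elements of $W$ lie in the number field generated by the $\cos(\pi/m_{s,t})$, so we can compute with them exactly. We use a theorem of Tits: each finite subgroup of $W$ is conjugate into $W[\Gamma_X]$ for some spherical $X\subset S$ (see Bourbaki \cite[Chapitre V, \S4, Exercice 2]{Bou}).

\begin{prop}\label{prop5_2}
For each finite Coxeter graph $\Gamma$, the function $(\beta,\gamma)\mapsto\hat m_{\beta,\gamma}$ is computable.
\end{prop}

\begin{proof}
Let $P$ be the set of pairs of roots $(\beta,\gamma)$ such that $\langle\beta,\gamma\rangle=\langle\alpha_s,\alpha_t\rangle$ for some admissible pair $(s,t)$. Membership in $P$ is decidable, and a pair of distinct roots outside $P$ has label $\infty$.

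If $(\beta,\gamma)\in P$, then $\beta$ and $\gamma$ span a Euclidean plane. The product $r_\beta r_\gamma$ rotates this plane by $2\pi/m_{s,t}$ and fixes its orthogonal complement, so $r_\beta$ and $r_\gamma$ generate a finite group. By the theorem of Tits there are finitely many pairs $(r_\beta,r_\gamma)$ up to conjugation. A reflection determines its root up to sign, hence $W$ has finitely many orbits on $P$.

Fix once and for all a finite table of orbit representatives, with their labels. Given $(\beta,\gamma)\in P$, run through $W$ until $(w(\beta),w(\gamma))$ is in the table, and read off the label.
\end{proof}

For a fixed finite set $\XX\subset\Phi$, Godelle--Paris \cite{GP} reduce the word problem in $K_\XX$ to the free of infinity subsets of $\XX$, and the proof in \cite{BPT} ends by quoting this. Since $\XX$ will depend on the input, we write out their reduction to make its uniformity visible. It uses the following fact about ordinary Artin groups.

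\begin{prop}[{Blufstein--Paris \cite[Proposition 2.3]{BP}}]\label{prop5_3}
From a finite Coxeter graph $\Lambda$, a set of vertices $Y$, and a word $\nu$ in the generators of $A[\Lambda]$ and their inverses, one can compute a word $\nu_Y$ in the generators of $A[\Lambda_Y]$ and their inverses with the following property. If $\nu$ represents an element of $A[\Lambda_Y]$, then $\nu_Y$ represents the same element.
\end{prop}

The word $\nu_Y$ is denoted $\hat\pi_Y(\nu)$ in \cite{BP}. It is given letter by letter by an explicit formula, the same for all $\Lambda$, in terms of shortest coset representatives in $W[\Lambda]$ (see also \cite[Section 2.2]{GGP}).

\begin{proof}[Proof of Theorem \ref{thm5_1}]
Using $\sigma_s=\delta_{\alpha_s}$ and $w\delta_\beta=\delta_{w(\beta)}w$, rewrite the input as $\omega w$, where $w\in W$ and $\omega$ is a word in the $\delta_\beta^{\pm1}$, with $\beta$ in a finite set $\XX$. We test whether $w=1$ on its matrix. It remains to test whether $\omega=1$ in $K_\XX$. We compute $\hat\Gamma_\XX$ by Proposition \ref{prop5_2} and proceed by recursion on $|\XX|$.

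Suppose that $\XX$ is free of infinity. The labels of $\hat\Gamma_\XX$ are labels of $\Gamma$, so by Theorem \ref{thm4_1} it is isomorphic to one of a fixed finite list of graphs of spherical type or of affine type. Each of the corresponding Artin groups has a solvable word problem, by Brieskorn--Saito \cite{BS}, Deligne \cite{Del} and McCammond--Sulway \cite{MS} applied to the connected components.

Otherwise, choose $\beta,\gamma\in\XX$ with $\hat m_{\beta,\gamma}=\infty$ and set $\YY=\XX\setminus\{\beta,\gamma\}$. Cut $\omega$ into syllables written alternately in the generators of the two factors of \eqref{eq2_3}. If there is at most one syllable, the recursion applies. If there are more, test recursively whether $\nu=\nu_\YY$ for each syllable $\nu$. This decides whether $\nu$ lies in $K_\YY$. If no syllable does, then $\omega\neq1$ by the normal form theorem. If some syllable $\nu$ does, replace it by $\nu_\YY$, merge it with its neighbors, and repeat with fewer syllables.
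\end{proof}


\section{Asphericity and cohomological dimension}\label{sec6}

The \emph{Salvetti complex} $\Sal(\Lambda)$ of a Coxeter graph $\Lambda$ is a CW-complex with one cell of dimension $|X|$ for each spherical set $X$ (see Salvetti \cite{Sal}, Charney--Davis \cite{CD} or Paris \cite{Par}). Its $2$-skeleton is the presentation complex of $A[\Lambda]$. The construction is natural: full subgraphs give subcomplexes, and the automorphism group of $\Lambda$ acts on $\Sal(\Lambda)$, permuting the cells as it permutes the spherical sets. For infinite $\Lambda$ one takes the union over the finite full subgraphs. For finite $\Lambda$, the $K(\pi,1)$ conjecture for $A[\Lambda]$ is equivalent to the asphericity of $\Sal(\Lambda)$. We use the same three results as \cite{BPT}.

\begin{thm}\label{thm6_1}
Let $\Lambda$ be a finite Coxeter graph.
\begin{itemize}
\item[(1)] {\rm(Deligne \cite{Del}, Paolini--Salvetti \cite{PS})} If $\Lambda$ is of spherical type or of affine type, then $\Sal(\Lambda)$ is aspherical.
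\item[(2)] {\rm(Ellis--Sk\"oldberg \cite{ES})} If $\Sal(\Lambda_X)$ is aspherical for every free of infinity set $X$, then so is $\Sal(\Lambda)$.
\item[(3)] {\rm(Charney--Davis \cite{CD})} If $\Sal(\Lambda)$ is aspherical, then $\cd(A[\Lambda])=n_\sph(A[\Lambda])$.
\end{itemize}
\end{thm}

The next deduction is that of \cite[Theorem 6.3]{BPT}, extended to affine type by Gavazzi \cite{Gav}.

\begin{corl}\label{corl6_2}
If $\Gamma$ is of spherical type or of affine type, then $\Sal(\hat\Gamma)$ is aspherical. In spherical type, where $\hat\Gamma$ is finite, the $K(\pi,1)$ conjecture therefore holds for $\KVA[\Gamma]$.
\end{corl}

\begin{proof}
The image of a sphere lies in $\Sal(\hat\Gamma_\XX)$ for some finite set $\XX$, and this subcomplex is aspherical by Theorems \ref{thm4_1} and \ref{thm6_1}.
\end{proof}

The last theorem contains \cite[Corollary 6.5]{BPT} and sharpens \cite[Theorem 6.6]{BPT}. Its proof lets $\VA[\Gamma]$ act on a complex built for $A[\hat\Gamma]$, as Gavazzi--Martin \cite{GM} do with the Deligne complex in the dihedral case.

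\begin{thm}\label{thm6_3}
Suppose that $\Gamma$ is of spherical type or of affine type, and let $n=n_\sph(A[\Gamma])$. Then $\KVA[\Gamma]$ is torsion free, $\VA[\Gamma]$ is virtually torsion free, and
\[
\cd(\KVA[\Gamma])=\vcd(\VA[\Gamma])=n\,.
\]
\end{thm}

\begin{proof}
We use the usual Euclidean model of $W$ (see Bourbaki \cite[Chapitre V, \S4]{Bou}). For each affine component of $\Gamma$ choose a vector spanning the radical of its form, and let $\E\subset V^*$ consist of the linear forms equal to $1$ on all these vectors. This is a Euclidean affine space with direction $\bar V^*\cong\bar V$. The group $W$ acts faithfully on $\E$ as a discrete group of isometries, and its translations form a subgroup $T$ of finite index, trivial in spherical type. By evaluation, a root $\beta$ is an affine function on $\E$ with gradient $\bar\beta$.

\smallskip
{\it Claim 1.} The stabilizer in $T$ of a spherical set $\XX\subset\Phi$ is free abelian of rank at most $n-|\XX|$.

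\smallskip
{\it Proof of Claim 1.} The translation by $\lambda$ subtracts the constant $\langle\lambda,\bar\beta\rangle$ from the function $\beta$ and preserves its gradient. By Theorem \ref{thm4_1} the gradients of the roots in $\XX$ are linearly independent, hence distinct. So a translation stabilizing $\XX$ fixes each of these roots, and $\lambda$ is orthogonal to their gradients. The stabilizer is thus a discrete subgroup of a vector space of dimension $n-|\XX|$. This proves Claim 1.

\smallskip
The group $W$ acts on $\Sal(\hat\Gamma)$, fixes its unique vertex, and induces on the fundamental group $K$ the action $\delta_\beta\mapsto\delta_{w(\beta)}$. Hence $\VA[\Gamma]=K\rtimes W$ acts on the universal cover, which is contractible by Corollary \ref{corl6_2} and of dimension at most $n$ by Theorem \ref{thm4_1}. Let $H=K\rtimes T$, and let $c$ be a $k$-cell lying over the cell of $\XX$. As $K$ permutes the cells freely, $\pi_K$ embeds the stabilizer $H_c$ into the stabilizer of $\XX$ in $T$. So $\cd(H_c)\le n-k$ by Claim 1.

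The $\Z H$-module of cellular $k$-chains is a direct sum of modules induced from the orientation modules of such stabilizers, so its projective dimension is at most $n-k$. The chain complex is a resolution of $\Z$, hence $\cd(H)\le n$ (this is the standard estimate of Brown \cite[Chapter VIII, \S2]{Bro}). By Theorem \ref{thm6_1} and Corollary \ref{corl2_4} we conclude that
\[
n=\cd(A[\Gamma])\le\cd(K)\le\cd(H)\le n\,.
\]
Groups of finite cohomological dimension are torsion free, and $H$ has finite index in $\VA[\Gamma]$. The theorem follows.
\end{proof}


\end{document}
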